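# On abelian categories of wreath products in non-integral rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic zero and let $t\in k$. For every tensor category $\mathcal C$, not necessarily semisimple, finite or braided, we embed Mori's wreath product category $\mathcal S_t(\mathcal C)$ in an abelian tensor category $\mathcal S^{ab}_t(\mathcal C)$. We prove its universal property and determine its simple objects, its blocks and the Ext groups between its generators. For spherical $\mathcal C$ we show that $\mathcal S_t(\mathcal C)$ has an abelian envelope if and only if $\mathcal C$ is semisimple. We also remove the semisimplicity hypothesis from Mori's classification of indecomposable objects and blocks.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero and let $t\in k$. Deligne [De] defined a category $\mathcal D_t$ interpolating the representation categories of the symmetric groups $\mathfrak S_n$. Mori [Mo] extended this construction to a 2-functor $\mathcal S_t$, which interpolates the wreath products of a category $\mathcal C$ with $\mathfrak S_n$. For semisimple $\mathcal C$ he classified the indecomposable objects and blocks of $\mathcal S_t(\mathcal C)$ and showed that it is abelian when $t\notin\mathbb N$.

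Abelian versions at $t\in\mathbb N$ are known in some cases. Deligne embedded $\mathcal D_t$ in an abelian tensor category, whose universal property was proved by Comes and Ostrik [CO2]. The closest result to ours is that of Flake, Heidersdorf and Hull [FHH]. Building on [FLP] and [FG], they construct an abelian envelope when $\mathcal C$ is the representation category of a finite group. In these results $\mathcal C$ is semisimple and symmetric. Grothendieck rings of wreath product categories were studied by Harman [Ha] and Ryba [Ry].

In this paper we treat every tensor category $\mathcal C$ and every $t$. We construct an abelian tensor category $\mathcal S^{ab}_t(\mathcal C)$ containing $\mathcal S_t(\mathcal C)$ as a full subcategory. Its simple objects are indexed by families of Young diagrams, one for each simple object of $\mathcal C$ (Theorem 4.2). It is universal for faithful tensor functors $F$ out of $\mathcal S_t(\mathcal C)$ such that $U\mapsto F\langle U\rangle$ is exact (Theorem 4.5). Mori's formula for morphisms turns out to be the degree zero part of the formula
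$$\operatorname{Ext}^\bullet(\langle U_I\rangle,\langle V_J\rangle)\simeq\Bigl(\bigoplus_{r\in R(I,J)}\ \bigotimes_{(i,j)\in r}\operatorname{Ext}^\bullet_{\mathcal C}(U_i,V_j)\Bigr)\otimes\operatorname{Sym}\bigl(\operatorname{Ext}^{>0}_{\mathcal C}(\mathbf 1,\mathbf 1)\bigr)$$
of Theorem 4.3. For semisimple $\mathcal C$ our category is an abelian envelope, which extends the existence theorem of [FHH]. For a non-semisimple spherical $\mathcal C$, on the other hand, no abelian envelope exists (Theorem 4.6). So the exactness condition in the universal property cannot be dropped.

We find $\mathcal S^{ab}_t(\mathcal C)$ as the heart of a t-structure. This strategy comes from Ostrik [Os] and Comes–Ostrik [CO2], who work in the homotopy category. For non-semisimple $\mathcal C$ we must pass to a Verdier quotient of it, and the main task is to compute morphisms there. We do so with a complex that plays the role of the $t$-th external power of an injective resolution of $\mathbf 1$. It is modelled on the interpolated tensor powers of pointed vector spaces and two-term complexes in [De, §7], [Et] and [BEH].

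In the last section we return to $\mathcal S_t(\mathcal C)$ itself. Theorem 5.3 classifies its indecomposable objects and blocks for any hom-finite pseudo-abelian $\mathcal C$ with unit, and also gives the blocks of $\mathcal S_t^{ab}(\mathcal C)$.

### 1.1. Conventions and Notations

Categories and functors are $k$-linear, and $0\in\mathbb N$. A *tensor category* is an abelian rigid monoidal category which is hom-finite, has objects of finite length, and satisfies $\operatorname{End}(\mathbf 1)=k$ [EGNO]. This is narrower than the usage in [Mo]. A *tensor functor* is a strong monoidal functor, not assumed to be exact. Left duals satisfy
$$\operatorname{Hom}(X\otimes Y,Z)=\operatorname{Hom}(X,Z\otimes Y^*),\qquad \operatorname{Hom}(Y^*\otimes X,Z)=\operatorname{Hom}(X,Y\otimes Z).$$
In an abelian rigid monoidal category with simple unit, tensoring with a non-zero object is exact and faithful. An exact tensor functor between two such categories is faithful.

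The *blocks* of a Krull–Schmidt category are the summands obtained by linking indecomposable objects along non-zero morphisms. A block is *trivial* if it is equivalent to $\mathrm{Vec}$. The symbol $\boxtimes$ denotes the pseudo-abelian tensor product of categories. Complexes are cohomological, all signs follow the Koszul rule, and $\operatorname{Sym}$ is the graded symmetric algebra.

## 2. The Category $\mathcal S_t(\mathcal C)$

In this section we collect the results that we use from earlier work.

### 2.1. Definition and Properties

Let $\mathcal C$ be a category *with unit*, that is, with a fixed object $\mathbf 1$ such that $\operatorname{End}(\mathbf 1)=k$. For finite sets $I,J$, let $R(I,J)$ be the set of *recollements*, or partial matchings between $I$ and $J$. We regard a recollement as a set of pairs, writing unmatched indices as $(i,\varnothing)$ and $(\varnothing,j)$. We put $U_\varnothing=\mathbf 1$.

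The pseudo-abelian category $\mathcal S_t(\mathcal C)$ is generated by objects $\langle U_I\rangle$, for finite families $U_I=(U_i)_{i\in I}$ in $\mathcal C$, with
$$\operatorname{Hom}(\langle U_I\rangle,\langle V_J\rangle)=\bigoplus_{r\in R(I,J)}\ \bigotimes_{(i,j)\in r}\operatorname{Hom}_{\mathcal C}(U_i,V_j).\tag{2.1}$$
Its unit is the empty family. If $\Phi$ and $\Psi$ lie in the summands indexed by $r\in R(I,J)$ and $s\in R(J,K)$, then
$$\langle\Psi\rangle\circ\langle\Phi\rangle=\sum_u\ \prod_{\#u_{13}\le a<\#u}(t-a)\ \langle\Psi\circ_u\Phi\rangle.\tag{2.2}$$
Here $u$ runs over the partitions of $I\sqcup J\sqcup K$ restricting to $r$ and $s$, and $u_{13}$ is the restriction of $u$ to $I\sqcup K$. The tensor $\Psi\circ_u\Phi$ is obtained by composing the factors along each part of $u$. For a part contained in $J$, the composite $\mathbf 1\to V_j\to\mathbf 1$ is read as a scalar.

If $r$ or $s$ is a bijection, (2.2) has a single term, with coefficient $1$. Thus $\langle U_1,\dots,U_m\rangle$ is a symmetric multilinear functor of its entries. The construction $\mathcal S_t$ is a 2-functor for functors and transformations preserving the unit [Mo, §4.1]. Deligne's category is $\mathcal D_t=\mathcal S_t(\mathrm{Vec})$, a full subcategory of $\mathcal S_t(\mathcal C)$.

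Let $\mathcal W_n(\mathcal C)$ be the category of $\mathfrak S_n$-equivariant objects in $\mathcal C^{\boxtimes n}$. There is a functor $\mathcal S_n(\mathcal C)\to\mathcal W_n(\mathcal C)$. It kills $\langle U_I\rangle$ when $\#I>n$, and it is bijective on (2.1) when $n\ge\#I+\#J$ [Mo, Theorem 4.13].

If $\mathcal C$ is a tensor category, then $\mathcal S_t(\mathcal C)$ is rigid monoidal, $\langle U\rangle^*=\langle U^*\rangle$, and the functor to $\mathcal W_n(\mathcal C)$ is a tensor functor [Mo, §4.2, Appendix]. We have
$$\langle U_I\rangle\otimes\langle V_J\rangle=\bigoplus_{r\in R(I,J)}\bigl\langle(U_i\otimes V_j)_{(i,j)\in r}\bigr\rangle,\tag{2.3}$$
naturally in each entry.

**Lemma 2.1.** *Let $\mathcal C$ be a tensor category.*

1. *The inclusion $\mathcal D_t\to\mathcal S_t(\mathcal C)$ has a right adjoint $\Gamma$.*
2. *For $Z\in\mathcal D_t$ we have $Z\otimes X\simeq X\otimes Z$, naturally in $X\in\mathcal S_t(\mathcal C)$.*
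3. $\langle V_J\rangle^*\simeq\langle (V_j^*)_{j\in J}\rangle$.

*Proof.* (1) Apply the 2-functor $\mathcal S_t$ to the adjunction between $\mathrm{Vec}\to\mathcal C$ and $\operatorname{Hom}(\mathbf 1,-)$.

(2) The formulas for tensor products of objects and morphisms [Mo, Definition 4.16] are symmetric in the two factors when all entries of one factor are $\mathbf 1$.

(3) By (2.3), $\langle V_1\rangle\otimes\dots\otimes\langle V_n\rangle$ is the sum of $\langle V_1,\dots,V_n\rangle$ and objects with fewer entries, one for each coarser partition of $\{1,\dots,n\}$. Compare its dual with the same decomposition of $\langle V_n^*\rangle\otimes\dots\otimes\langle V_1^*\rangle$. The summands with fewer entries match by induction on $n$, and they cancel by the Krull–Schmidt theorem. ∎

### 2.2. For Semisimple categories

For a hom-finite pseudo-abelian $\mathcal C$ with unit, let $\operatorname{Indec}(\mathcal C)\ni\mathbf 1$ be a set of representatives of its indecomposable objects. Let $\Lambda(\mathcal C)$ be the set of finitely supported functions from $\operatorname{Indec}(\mathcal C)$ to Young diagrams. Put $|\lambda|=\sum_U|\lambda(U)|$.

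**Theorem 2.2** ([CO1], [Mo, Proposition 5.4, Theorem 5.6]).

1. *The indecomposable objects of $\mathcal D_t$ are indexed by Young diagrams $\nu$. Two lie in the same block if and only if their sequences $(t-|\nu|,\nu_1-1,\nu_2-2,\dots)$ are permutations of each other.*
2. *If $\mathcal C=\bigoplus_x\mathcal C_x$ with $\mathbf 1\in\mathcal C_0$, then*
$$\mathcal S_t(\mathcal C)\simeq\bigoplus_{(n_x)_{x\ne0}}\mathcal S_{t-\sum n_x}(\mathcal C_0)\boxtimes\mathop{\boxtimes}_{x\ne0}\mathcal W_{n_x}(\mathcal C_x).$$
*The summand indexed by $(n_x)$ is generated by the $\langle U_I\rangle$ having $n_x$ entries in $\mathcal C_x$ for each $x\neq0$ and all other entries in $\mathcal C_0$.*
3. *Let $\mathcal C$ be semisimple. The indecomposable objects of $\mathcal S_t(\mathcal C)$ are the external products $L_\lambda$, for $\lambda\in\Lambda(\mathcal C)$, of the objects labelled by the $\lambda(U)$ in the factors of (2). If $t\notin\mathbb N$, all blocks are trivial. If $t\in\mathbb N$, each non-trivial block is a chain $L_{\lambda^{(0)}},L_{\lambda^{(1)}},\dots$, equivalent to such a chain in $\mathcal D_t$. The functor to $\mathcal W_t(\mathcal C)$ then kills exactly those indecomposable objects which are not the first member of a chain.*

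**Theorem 2.3** ([De, Proposition 8.19], [CO2, §4]; see also [BEH]). *The category $\mathcal D_t$ is a full monoidal subcategory of a symmetric tensor category $\mathcal D^{ab}_t$, and $K^b(\mathcal D_t)\to D^b(\mathcal D_t^{ab})$ is an equivalence. If $t\notin\mathbb N$, then $\mathcal D^{ab}_t=\mathcal D_t$. If $t\in\mathbb N$, then $\mathcal D^{ab}_t$ has enough projectives. They coincide with the injectives, and they are the objects of $\mathcal D_t$ killed by the functor to $\operatorname{Rep}(\mathfrak S_t)$.*

Following Deligne and [CO2], we fix a non-zero self-dual projective object of $\mathcal D_t^{ab}$:
$$P=\mathbf 1\quad(t\notin\mathbb N),\qquad P=\langle\underbrace{\mathbf 1,\dots,\mathbf 1}_{t+1}\rangle\quad(t\in\mathbb N).$$

From here to the end of Section 4, $\mathcal C$ is a tensor category. Let $\mathcal C^{ss}$ be its full subcategory of semisimple objects and put $\mathcal B=\mathcal S_t(\mathcal C^{ss})$. This full subcategory of $\mathcal S_t(\mathcal C)$ is stable under tensoring with $\mathcal D_t$, though in general not under all tensor products.

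**Corollary 2.4.** *There is an abelian category $\mathcal B^{ab}\supset\mathcal B$, with objects of finite length, such that $K^b(\mathcal B)\simeq D^b(\mathcal B^{ab})$ and the following hold.*

1. *It has enough projectives. They are injective and lie in $\mathcal B$.*
2. *Its simple objects are $S_\lambda$, for $\lambda\in\Lambda(\mathcal C^{ss})$. They satisfy $\operatorname{End}(S_\lambda)=k$, and $S_\lambda$ is represented by a complex in the block of $L_\lambda$.*
3. *The functor $P\otimes-$ takes every object of $\mathcal B$ to a projective object.*

*Proof.* The blocks of $\mathcal D_t$ decompose $D^b(\mathcal D^{ab}_t)$, and hence $\mathcal D_t^{ab}$. We can therefore transport Theorem 2.3 to each block of $\mathcal B$ by Theorem 2.2(3). In a trivial block put $S_\lambda=L_\lambda$. In a chain let $S_{\lambda^{(j)}}$ be the head of the projective object $L_{\lambda^{(j+1)}}$.

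Statement (3) is clear for $t\notin\mathbb N$. For $t\in\mathbb N$, the projective objects are those killed by the tensor functor to $\mathcal W_t(\mathcal C)$, and this functor kills $P$. ∎

## 3. Localization of the Homotopy Category

Put $\mathsf K=K^b(\mathcal S_t(\mathcal C))$. In this section we make the functors $\langle U_1,\dots,U_m\rangle$ exact by a localization of $\mathsf K$, and we compute the resulting morphisms.

### 3.1. Acyclic complexes

We extend $\langle-,\dots,-\rangle$ to complexes by taking total complexes.

**Definition 3.1.** Let $\mathsf N\subset\mathsf K$ be the thick subcategory generated by the complexes $\langle B,U_2,\dots,U_m\rangle$, where $m\geq1$, $U_i\in\mathcal C$, and $B$ is a bounded acyclic complex in $\mathcal C$. Let $\overline{\mathsf K}=\mathsf K/\mathsf N$ be the Verdier quotient.

Tensoring a generator of $\mathsf N$ with $\langle V_J\rangle$, on either side, gives a sum of generators. This follows from (2.3) and the exactness of the tensor product of $\mathcal C$. Moreover $\langle B,U_2,\dots,U_m\rangle$ is a summand of $\langle B\rangle\otimes\langle U_2,\dots,U_m\rangle$. Hence $\mathsf N$ is the thick two-sided tensor ideal generated by the complexes $\langle B\rangle$, and $\overline{\mathsf K}$ is a rigid monoidal triangulated category.

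### 3.2. Resolution of the unit

Fix an injective resolution $\mathbf 1\to E^\bullet$ in the ind-completion of $\mathcal C$. Let $A_\infty$ be the augmented complex, with $\mathbf 1$ in degree $-1$. Let $\mathfrak A$ be the set of bounded acyclic subcomplexes $A\subset A_\infty$ with terms in $\mathcal C$ and $A^{-1}=\mathbf 1$.

Any bounded subcomplex with terms in $\mathcal C$ lies in a member of $\mathfrak A$. Indeed, starting from the top degree, enlarge each term by a subobject of finite length whose image is the object of cycles in the next degree. So $\mathfrak A$ is directed, with union $A_\infty$. Left exactness of $\operatorname{Hom}$ gives
$$H^q\operatorname{Hom}(U,A)=0\qquad(U\in\mathcal C,\ A\in\mathfrak A\cup\{A_\infty\},\ q\le0).\tag{3.1}$$

Let $\partial\colon A\to\mathbf 1$ be the map of degree one which is the identity on $A^{-1}$. It satisfies $\partial d=0$. Let $\tilde A$ be the complex $A\oplus\mathbf 1$ with differential $d+\partial$. The complex $\tilde A_\infty$ contains $E^\bullet$ as a termwise split subcomplex with contractible quotient. It is therefore homotopy equivalent to $E^\bullet$.

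Suppose the $s$-th entry of a family is $\mathbf 1$. Let $\epsilon_s$ be the morphism which deletes that entry: it leaves $s$ unmatched, matches every other index with itself, and has identities in all factors. By (2.2), such morphisms commute with one another and with morphisms acting on the other entries.

For $A\in\mathfrak A$, let $A^{(n)}$ be the $\mathfrak S_n$-coinvariants of the complex $\langle A,\dots,A\rangle$ with $n$ entries. It is a direct summand of that complex, and $A^{(0)}=\mathbf 1$. Write $\partial_s$ for $\partial$ applied to the $s$-th entry. Then $\sum_s\epsilon_s\partial_s$ induces a map $\delta\colon A^{(n)}\to A^{(n-1)}$ of degree one. Odd maps acting on different entries anticommute, and $\partial d=0$, so $\delta^2=0$ and $d\delta+\delta d=0$. We obtain bounded complexes
$$Q_N(A)=\Bigl(\ \bigoplus_{n=0}^N A^{(n)},\ d+\delta\Bigr),$$
which form a directed system in $(A,N)$. There are distinguished triangles
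$$Q_{n-1}(A)\to Q_n(A)\to A^{(n)}\to Q_{n-1}(A)[1].\tag{3.2}$$
For $n\ge1$ we have $A^{(n)}\in\mathsf N$, as one sees by filtering all entries but the first by degree. Thus $\mathbf 1\to Q_N(A)$ is invertible in $\overline{\mathsf K}$.

**Lemma 3.2.** *Let $\#I=m$. There is an isomorphism of complexes, natural in $A$ and in each $U_i$,*
$$\varinjlim_N\operatorname{Hom}^\bullet(\langle U_I\rangle,Q_N(A))\simeq\bigotimes_{i\in I}\operatorname{Hom}(U_i,\tilde A)\ \otimes\ \Sigma_m(A).$$
*Here $\Sigma_m(A)=\operatorname{Sym}\operatorname{Hom}(\mathbf 1,A)$. Its differential on $\operatorname{Sym}^a$ is $d+(t-m-a+1)\partial$, where $d$ and $\partial$ are extended as derivations.*

*Proof.* Apply (2.1) to $\langle A,\dots,A\rangle$. An $\mathfrak S_n$-orbit in $R(I,\{1,\dots,n\})$ is determined by the set $I'\subset I$ of matched indices. Its stabilizer permutes the $a=n-\#I'$ unmatched copies of $A$. The orbit therefore contributes
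$$\bigotimes_{i\in I'}\operatorname{Hom}(U_i,A)\otimes\bigotimes_{i\notin I'}\operatorname{Hom}(U_i,\mathbf 1)\otimes\operatorname{Sym}^a\operatorname{Hom}(\mathbf 1,A)$$
to the coinvariants. Summing over $I'$ and $a$ gives the isomorphism of graded spaces. It is natural, and $d$ acts by the Leibniz rule.

It remains to compute $\delta$. Every index in the target of $\epsilon_s$ is matched, so composition with $\epsilon_s$ involves only one $u$ in (2.2).

- If $s$ is matched with $i\in I$, the coefficient is $1$. The resulting map is $\partial\colon\operatorname{Hom}(U_i,A)\to\operatorname{Hom}(U_i,\mathbf 1)$.
- If $s$ is unmatched, then $\#u=m+a$ and $\#u_{13}=m+a-1$. The coefficient is $t-m-a+1$.

These are the stated differentials. ∎

**Proposition 3.3.** *For $X\in\mathsf K$ and $q\in\mathbb Z$,*
$$\operatorname{Hom}_{\overline{\mathsf K}}(X,\mathbf 1[q])\simeq\varinjlim_{A,N}\operatorname{Hom}_{\mathsf K}(X,Q_N(A)[q]).\tag{3.3}$$
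*Moreover, as graded vector spaces,*
$$\bigoplus_q\operatorname{Hom}_{\overline{\mathsf K}}(\langle U_I\rangle,\mathbf 1[q])\simeq\bigotimes_{i\in I}\operatorname{Ext}^\bullet_{\mathcal C}(U_i,\mathbf 1)\otimes\operatorname{Sym}\bigl(\operatorname{Ext}_{\mathcal C}^{>0}(\mathbf 1,\mathbf 1)\bigr).\tag{3.4}$$

*Proof.* Denote the right side of (3.3) by $h^q(X)$. This is a cohomological functor on $\mathsf K$. For a generator $X=\langle B,U_2,\dots,U_m\rangle$ of $\mathsf N$, Lemma 3.2 shows that $h^\bullet(X)$ is the cohomology of
$$\operatorname{Hom}^\bullet(B,\tilde A_\infty)\otimes\bigotimes_{i\ge2}\operatorname{Hom}(U_i,\tilde A_\infty)\otimes\Sigma_m(A_\infty).$$
The first factor is homotopy equivalent to $\operatorname{Hom}^\bullet(B,E^\bullet)$, which is acyclic. Hence $h^q$ vanishes on $\mathsf N$, and it inverts every morphism whose cone is in $\mathsf N$.

Since $Q_N(A)\simeq\mathbf 1$ in $\overline{\mathsf K}$, there is a natural map $h^q(X)\to\operatorname{Hom}_{\overline{\mathsf K}}(X,\mathbf 1[q])$. An element of the target is a fraction $fs^{-1}$, where $s\colon X'\to X$ has cone in $\mathsf N$. It is the image of $h^q(s)^{-1}[f]$. Conversely, if $g\colon X\to Q_N(A)[q]$ vanishes in $\overline{\mathsf K}$, then $gs=0$ for some such $s$, so $[g]=0$. This proves (3.3).

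For (3.4), the Künneth formula reduces us to computing the cohomology of $\Sigma_m(A_\infty)$. By (3.1) we can choose a graded space $H\subset\operatorname{Hom}(\mathbf 1,A_\infty)$ of cocycles of positive degree which maps isomorphically onto the cohomology. Thus $H\simeq\operatorname{Ext}^{>0}_{\mathcal C}(\mathbf 1,\mathbf 1)$.

Both $d$ and $\partial$ kill $H$, so $\operatorname{Sym}H$ is a subcomplex of $\Sigma_m(A_\infty)$ with zero differential. Filter both complexes by $\operatorname{Sym}^{\le a}$. On each graded piece the inclusion is a quasi-isomorphism, because the characteristic is zero. The filtrations are exhaustive and bounded below, so the inclusion itself is a quasi-isomorphism. ∎

### 3.3. Pure complexes

When $t\in\mathbb N$, the objects $S_\lambda$ need not be concentrated in one degree. The following notion lets us handle them.

**Definition 3.4.** A complex $X\in\mathsf K$ is *pure* if $P\otimes X$ is isomorphic in $\mathsf K$ to an object of $\mathcal S_t(\mathcal C)$.

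**Lemma 3.5.** *Let $X,Y\in\mathsf K$ and $n\in\mathbb Z$. Suppose that $\operatorname{Hom}_{\mathsf K}(Z\otimes P\otimes X,Y[q])=0$ for all $Z\in\mathcal D_t$ and $q\le n$. Then $\operatorname{Hom}_{\mathsf K}(X,Y[q])=0$ for $q\le n$.*

*Proof.* Put $C=\Gamma(Y\otimes X^*)$, an object of $K^b(\mathcal D_t)\simeq D^b(\mathcal D^{ab}_t)$. For $Z\in\mathcal D_t$ we have
$$\operatorname{Hom}_{\mathsf K}(Z\otimes X,Y[q])=\operatorname{Hom}_{D^b(\mathcal D_t^{ab})}(Z,C[q]).$$
Evaluation $P^*\otimes P\to\mathbf 1$ is an epimorphism in $\mathcal D_t^{ab}$, so every projective $R$ is a summand of $R\otimes P^*\otimes P$. The hypothesis therefore gives $\operatorname{Hom}(R,H^qC)=0$ for $q\le n$. Hence $H^qC=0$ for $q\le n$, and $\operatorname{Hom}(\mathbf 1,C[q])=0$ in this range. ∎

**Lemma 3.6.** *Pure complexes are closed under tensor products and both duals. Each $S_\lambda$ is pure, and $P\otimes S_\lambda\neq0$ in $\mathsf K$.*

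*Proof.* The object $P$ is a summand of $P^{\otimes3}$. By Lemma 2.1(2), $P\otimes X\otimes Y$ is thus a summand of $P\otimes(P\otimes X)\otimes(P\otimes Y)$. Also $P\otimes X^*\simeq(P\otimes X)^*$, and similarly for right duals. Since $\mathcal S_t(\mathcal C)$ is idempotent complete, the first claim follows.

By Corollary 2.4, $P\otimes S_\lambda$ is a bounded complex of projective-injective objects of $\mathcal B^{ab}$. If $R\in\mathcal B^{ab}$ is projective, then so is $P^*\otimes R$. Therefore
$$\operatorname{Hom}(R,H^q(P\otimes S_\lambda))=\operatorname{Hom}_{\mathsf K}(P^*\otimes R,S_\lambda[q])=0\qquad(q\ne0).$$
So the complex is exact outside degree zero. Split off contractible summands, from the right by projectivity and from the left by injectivity. What remains is an object of $\mathcal B$ in degree zero. If it were zero, Lemma 3.5 would give $\operatorname{End}(S_\lambda)=0$. ∎

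**Proposition 3.7.** *For pure $X,Y$ and $q\le0$, the map*
$$\operatorname{Hom}_{\mathsf K}(X,Y[q])\to\operatorname{Hom}_{\overline{\mathsf K}}(X,Y[q])$$
*is bijective.*

*Proof.* Replacing $X$ by $Y^*\otimes X$, we may assume that $Y=\mathbf 1$. Let $n\ge1$. By (2.1), $\operatorname{Hom}^\bullet(\langle U_I\rangle,\langle A,\dots,A\rangle)$ is a sum of tensor products of vector spaces in degree zero with $n$ complexes of the form $\operatorname{Hom}(U,A)$. By (3.1) its cohomology lies in positive degrees. Hence
$$\operatorname{Hom}_{\mathsf K}(X',A^{(n)}[q])=0\qquad(q\le0)$$
for every $X'\in\mathcal S_t(\mathcal C)$. Lemma 3.5 extends this to $X'=X$.

The triangles (3.2) now show that $\operatorname{Hom}_{\mathsf K}(X,\mathbf 1[q])\to\operatorname{Hom}_{\mathsf K}(X,Q_N(A)[q])$ is bijective for $q\le0$. We conclude by (3.3). ∎

## 4. Abelian Wreath Product in Non-integral Rank

### 4.1. Definition of $\mathcal S_t^{ab}$

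**Definition 4.1.** Let $\mathcal S^{ab}_t(\mathcal C)$ be the smallest strictly full subcategory of $\overline{\mathsf K}$ which contains $0$ and all $S_\lambda$ and is closed under extensions. In proofs we denote it by $\mathcal A$.

**Theorem 4.2.** *Let $\mathcal C$ be any tensor category and $t\in k$.*

1. *The category $\mathcal S^{ab}_t(\mathcal C)$ is the heart of a bounded t-structure on $\overline{\mathsf K}$, and it is a tensor category.*
2. *Its simple objects are the pairwise non-isomorphic objects $S_\lambda$, for $\lambda\in\Lambda(\mathcal C^{ss})$.*
3. *It contains $\mathcal S_t(\mathcal C)$ as a full monoidal subcategory, and $\langle U_1,\dots,U_m\rangle$ is exact in each entry. Every object is a subquotient of an object of $\mathcal S_t(\mathcal C)$.*

*Proof.* By Corollary 2.4, Lemma 3.6 and Proposition 3.7,
$$\operatorname{Hom}_{\overline{\mathsf K}}(S_\lambda,S_\mu[q])=0\quad(q<0),\qquad\operatorname{Hom}_{\overline{\mathsf K}}(S_\lambda,S_\mu)=\delta_{\lambda\mu}\,k.\tag{4.1}$$
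We first recall the standard way in which (4.1) produces a t-structure (compare [AN]).

Let $\mathsf K'$ be the triangulated subcategory of $\overline{\mathsf K}$ generated by the $S_\lambda$. Its objects are iterated extensions of their shifts. In a triangle
$$S_\lambda[a]\to X\to S_\mu[b]\to S_\lambda[a+1]$$
with $a<b$, the last arrow is zero or invertible by (4.1). By the octahedral axiom, two such adjacent factors in an iterated extension can be interchanged or cancelled. So every object of $\mathsf K'$ is an iterated extension of objects of $\mathcal A[b],\mathcal A[b-1],\dots,\mathcal A[a]$, in this order, for some $b\geq a$. Also $\operatorname{Hom}(\mathcal A[b],\mathcal A[a])=0$ for $b>a$. These two properties say that $\mathcal A$ is the heart of a bounded t-structure on $\mathsf K'$.

Every non-zero object of $\mathcal A$ contains some $S_\mu$. By (4.1), the $S_\lambda$ are therefore simple and pairwise non-isomorphic. Every object has a finite filtration by them. This proves (2), and shows that $\mathcal A$ is hom-finite with objects of finite length.

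By Proposition 3.7, $\mathcal S_t(\mathcal C)\to\overline{\mathsf K}$ is fully faithful. Objects of $\mathcal B$ have finite length in $\mathcal B^{ab}$, so they lie in $\mathcal A$. By the definition of $\mathsf N$, a short exact sequence in one entry of $\langle U_I\rangle$ gives a distinguished triangle in $\overline{\mathsf K}$. Induction on the lengths of the entries shows that $\langle U_I\rangle\in\mathcal A$, and this functor is exact in each entry. Idempotents split in $\mathcal A$, so $\mathcal S_t(\mathcal C)\subset\mathcal A$. It follows that $\mathsf K'=\overline{\mathsf K}$.

A complex $X\in\mathsf K$ can now be viewed as a complex $X^\bullet$ of objects of $\mathcal A$. Filtering it by degree identifies its cohomology for the t-structure, naturally in chain maps:
$$H^q(X)\simeq\ker(X^q\to X^{q+1})/\operatorname{im}(X^{q-1}\to X^q).\tag{4.2}$$
This completes the proof of (3).

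Finally, by Lemma 3.6, $P\otimes S_\lambda$ is a non-zero object of $\mathcal S_t(\mathcal C)\subset\mathcal A$. Hence $P\otimes-$ is t-exact and kills no non-zero object of $\mathcal A$. For pure $X$ and $q\ne0$ we get $P\otimes H^q(X)=H^q(P\otimes X)=0$. So every pure complex lies in $\mathcal A$. This applies to $S_\lambda\otimes S_\mu$ and to both duals of $S_\lambda$. Tensor products and duals preserve distinguished triangles, so $\mathcal A$ is closed under them. Since $\operatorname{End}(\mathbf 1)=k$, it is a tensor category. ∎

A braiding or symmetry of $\mathcal C$ induces one on $\mathcal S_t(\mathcal C)$ [Mo, §4.5]. It passes to $\mathsf K$, to $\overline{\mathsf K}$ and to $\mathcal S_t^{ab}(\mathcal C)$.

### 4.2. Extension groups

**Theorem 4.3.** *For $M,M'\in\mathcal S^{ab}_t(\mathcal C)$, the Yoneda group $\operatorname{Ext}^q(M,M')$ is isomorphic to $\operatorname{Hom}_{\overline{\mathsf K}}(M,M'[q])$. As graded vector spaces,*
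$$\operatorname{Ext}^\bullet(\langle U_I\rangle,\langle V_J\rangle)\simeq\Bigl(\bigoplus_{r\in R(I,J)}\ \bigotimes_{(i,j)\in r}\operatorname{Ext}^\bullet_{\mathcal C}(U_i,V_j)\Bigr)\otimes\operatorname{Sym}\bigl(\operatorname{Ext}^{>0}_{\mathcal C}(\mathbf 1,\mathbf 1)\bigr).$$

*Proof.* By duality it suffices to prove the first claim for $M'=\mathbf 1$. Both sides are $\delta$-functors of $M$ and agree in degree zero. Every Yoneda class of positive degree vanishes after pulling back along some epimorphism. By dimension shifting, it is enough to prove the same for a morphism $\xi\colon M\to\mathbf 1[q]$ with $q>0$.

Represent $M$ by a complex $X$ such that $\xi$ is a chain map. Let $X^{\ge0}\subset X$ be the subcomplex of terms of non-negative degree. By (4.2), $X^{\geq0}$ lies in $\mathcal A$ and maps onto $M$. The restriction of $\xi$ to it is zero, since $\mathbf 1[q]$ sits in negative degree.

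For the formula, decompose $\langle V_J\rangle^*\otimes\langle U_I\rangle$ by Lemma 2.1(3) and (2.3). Then apply (3.4) and the identity $\operatorname{Ext}^\bullet_{\mathcal C}(V_j^*\otimes U_i,\mathbf 1)=\operatorname{Ext}^\bullet_{\mathcal C}(U_i,V_j)$. ∎

**Remark 4.4.** The word "subquotient" in Theorem 4.2 cannot be replaced by "quotient". A non-zero $e\in\operatorname{Ext}^1_{\mathcal C}(\mathbf 1,\mathbf 1)$ gives, through the factor $\operatorname{Sym}^1$, a self-extension $M$ of the unit of $\mathcal S_t^{ab}(\mathcal C)$. Its pullback along any non-zero $\langle\Phi\rangle\colon\langle U_I\rangle\to\mathbf 1$ has $\operatorname{Sym}^1$-component $\pm\Phi\otimes e\ne0$, by (2.2) and Lemma 3.2. So no object of $\mathcal S_t(\mathcal C)$ maps onto $M$. In particular our category is not, in general, one of those with the quotient property studied in [CEOP].

### 4.3. Universality of $\mathcal S_t^{ab}(\mathcal C)$

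**Theorem 4.5.** *Let $\mathcal T$ be an abelian rigid monoidal category with simple unit. Restriction is an equivalence between*

- *the category of exact tensor functors $\mathcal S_t^{ab}(\mathcal C)\to\mathcal T$, and*
- *the category of tensor functors $F\colon\mathcal S_t(\mathcal C)\to\mathcal T$ such that $U\mapsto F\langle U\rangle$ is exact and $F(P)\ne0$.*

*Every such $F$ is faithful. The condition $F(P)\neq0$ is automatic for $t\notin\mathbb N$.*

*Proof.* An exact tensor functor on $\mathcal A$ is faithful. By Theorem 4.2(3), its restriction satisfies both conditions.

Conversely, let $F$ satisfy them. It extends to a triangulated tensor functor $\mathsf K\to D^b(\mathcal T)$. The kernel of this functor is a thick tensor ideal containing $\langle B\rangle$ for every bounded acyclic $B$. So it descends to $\overline{\mathsf K}$.

Since $S_\lambda$ is pure, $F(P)\otimes F(S_\lambda)$ has cohomology only in degree zero. Tensoring with $F(P)$ is exact and faithful, so the same holds for $F(S_\lambda)$. Hence $\mathcal A$ is sent into $\mathcal T$. This gives an exact tensor functor extending $F$, and shows that $F$ is faithful.

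It remains to extend transformations. Let $G,G'\colon\mathcal A\to\mathcal T$ be exact tensor functors, and let $\eta$ be a monoidal transformation between their restrictions. For a complex $X$ lying in $\mathcal A$, (4.2) gives $G(X)\simeq H^0(G(X^\bullet))$, and similarly for $G'$. Define $\tilde\eta_X=H^0(\eta_{X^\bullet})$. This is natural for chain maps. It is therefore natural for all morphisms of $\mathcal A$, since these are fractions of chain maps between complexes lying in $\mathcal A$.

By the subquotient property, a transformation between exact functors on $\mathcal A$ is determined by its values on $\mathcal S_t(\mathcal C)$. So $\tilde\eta$ is the only extension of $\eta$. The same argument in two variables gives $\tilde\eta_{M\otimes M'}=\tilde\eta_M\otimes\tilde\eta_{M'}$, so $\tilde\eta$ is monoidal. ∎

In particular, $\mathcal S_t^{ab}$ is functorial for exact tensor functors and monoidal transformations.

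### 4.4. Abelian envelopes

An *abelian envelope* of $\mathcal S_t(\mathcal C)$ is a faithful tensor functor to a tensor category $\mathcal E$ with the following property. For every tensor category $\mathcal T$, restriction is an equivalence from exact tensor functors $\mathcal E\to\mathcal T$ to faithful tensor functors $\mathcal S_t(\mathcal C)\to\mathcal T$.

**Theorem 4.6.** *Let $t\in k$ be arbitrary.*

1. *If $\mathcal C$ is semisimple, then $\mathcal S_t^{ab}(\mathcal C)$ is an abelian envelope of $\mathcal S_t(\mathcal C)$.*
2. *If $\mathcal C$ is spherical (for instance symmetric or ribbon) and not semisimple, then $\mathcal S_t(\mathcal C)$ has no abelian envelope.*

*Proof.* (1) Every additive functor on $\mathcal C$ is exact, so this follows from Theorem 4.5.

(2) Compose Mori's restriction functor [Mo, Definition 4.21] for the ranks $t-1$ and $1$ with $\mathcal S_1(\mathcal C)\to\mathcal W_1(\mathcal C)=\mathcal C$. We obtain
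$$\rho\colon\mathcal S_t(\mathcal C)\to\mathcal S_{t-1}(\mathcal C)\boxtimes\mathcal C,\qquad\langle U_I\rangle\mapsto\bigl(\langle U_I\rangle\boxtimes\mathbf 1\bigr)\oplus\bigoplus_{i\in I}\langle U_{I\setminus\{i\}}\rangle\boxtimes U_i.$$
The matrix entry of $\rho\langle\Phi\rangle$ between the first summands is $\langle\Phi\rangle\boxtimes\mathrm{id}_{\mathbf 1}$.

Matching the summands in (2.3) makes $\rho$ a tensor functor. Indeed, the required identities are polynomial in $t$. They hold for all large integers $t=n$, where $\rho$ becomes restriction from $\mathfrak S_n$ to $\mathfrak S_{n-1}$.

Let $\overline{\mathcal C}$ be the quotient of $\mathcal C$ by the negligible morphisms. Since $\mathcal C$ is spherical, this is a semisimple tensor category [EO, Theorem 2.6]. Then $\mathcal T=\mathcal S^{ab}_{t-1}(\mathcal C)\boxtimes\overline{\mathcal C}$ is a tensor category; as an abelian category it is a direct sum of copies of its first factor. The functor $\rho$ induces a tensor functor $F\colon\mathcal S_t(\mathcal C)\to\mathcal T$. The matrix entry described above shows that $F$ is faithful.

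As $\mathcal C$ is not semisimple, $\mathbf 1$ is not projective. Choose a non-split epimorphism $f\colon V\to\mathbf 1$. We have $fg=0$ for all $g\colon\mathbf 1\to V$, so $f$ is negligible. Hence
$$F\langle f\rangle=(\langle f\rangle\boxtimes\mathrm{id})\oplus0\colon\ (\langle V\rangle\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes\overline V)\to(\langle\mathbf 1\rangle\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes\mathbf 1)$$
is not an epimorphism. But $\langle f\rangle$ is an epimorphism in $\mathcal S^{ab}_t(\mathcal C)$.

If an envelope $\mathcal E$ existed, it would have exact faithful functors to both $\mathcal T$ and $\mathcal S^{ab}_t(\mathcal C)$ extending these two functors. Exact faithful functors preserve and reflect epimorphisms, which is a contradiction. ∎

We do not know whether (2) holds without the spherical hypothesis.

## 5. Classification of Indecomposable Objects and Blocks

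In this section $\mathcal C$ is any hom-finite pseudo-abelian category with unit. Let $\mathcal C=\bigoplus_x\mathcal C_x$ be its block decomposition, with $\mathbf 1\in\mathcal C_0$.

### 5.1. Reduction modulo the radical

Let $\mathcal C^\circ$ be the semisimple category whose simple objects are the elements of $\operatorname{Indec}(\mathcal C)$. Between these objects, every morphism of $\mathcal C$ is uniquely a radical morphism plus a multiple of an identity. This gives functors with unit
$$\mathcal C^\circ\xrightarrow{\ \sigma\ }\mathcal C\xrightarrow{\ \pi\ }\mathcal C^\circ,\qquad\pi\sigma\simeq\mathrm{Id},$$
where $\pi$ kills the radical.

**Lemma 5.1.** *The functor $\mathcal S_t(\sigma)$ induces a bijection on isomorphism classes of indecomposable objects.*

*Proof.* Fix finitely many indecomposable objects, including $\mathbf 1$. Filter the morphisms between them by the powers of the radical of the endomorphism algebra of their sum. This filtration is finite. Give the spaces (2.1) with these entries the tensor product filtration.

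Composition (2.2) respects it. Indeed, the factors are either composed in $\mathcal C$ or turned into scalars, and $\operatorname{End}(\mathbf 1)=k$ has zero radical. The kernel of the full functor $\mathcal S_t(\pi)$ is the part of positive filtration. It is therefore nilpotent in every endomorphism algebra.

So $\mathcal S_t(\pi)$ preserves indecomposability and reflects isomorphisms. Being full, it is injective on isomorphism classes. Its section $\mathcal S_t(\sigma)$ provides the inverse bijection. ∎

For $\lambda\in\Lambda(\mathcal C)=\Lambda(\mathcal C^\circ)$ we write $L_\lambda$ also for the image of $L_\lambda$ under $\mathcal S_t(\sigma)$. For a tensor category $\mathcal C$ and $\lambda\in\Lambda(\mathcal C^{ss})$, this is the object used in Section 2.

### 5.2. For Non-trivial blocks

For the finite rank part of the next lemma, compare the study of wreath products of algebras in [CT].

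**Lemma 5.2.** *Let $\mathcal C_x$ be a non-trivial block. If $x=0$, then $\mathcal S_t(\mathcal C_0)$ is a single block for every $t$. If $x\ne0$, then $\mathcal W_n(\mathcal C_x)$ is a single block for every $n$.*

*Proof.* In either case the category is the full subcategory of $\mathcal S_t(\mathcal C)$ generated by the $\langle U_I\rangle$ with entries in $\operatorname{Indec}(\mathcal C_x)$, where we require $\#I=n$ if $x\ne0$. Suppose it is a direct sum of two subcategories. Let $z$ be the projection to one of them, a natural idempotent endomorphism of the identity functor.

Decompose $\langle U_I\rangle$ into indecomposable objects in $\mathcal S_t(\mathcal C^\circ)$. These remain indecomposable by Lemma 5.1, so $z$ acts on each by $0$ or $1$. Hence
$$z_{\langle U_I\rangle}=\sum_rc_r\langle1_r\rangle,\qquad c_r\in k.$$
Here $r\in R(I,I)$ runs over the recollements with $U_i=U_j$ for all $(i,j)\in r$, and $1_r$ is the tensor product of the identities.

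Fix $s\in I$. Since the block is non-trivial, there is a non-zero radical morphism $a$ between $U_s$ and some $V\in\operatorname{Indec}(\mathcal C_x)$. The two directions are symmetric, so assume $a\colon U_s\to V$. Let $U_I'$ be the family with $V$ in place of $U_s$. Let $\varphi\colon\langle U_I\rangle\to\langle U'_I\rangle$ act by $a$ on that entry.

Suppose $(s,s)\notin r$. Then $r$ contains two distinct pairs $(i,s)$ and $(s,j)$, where $i$ and $j$ may be $\varnothing$. Compare the $r$-components of the equation
$$\varphi\circ z_{\langle U_I\rangle}=z_{\langle U'_I\rangle}\circ\varphi.$$
On the left we have $c_r$ times a tensor with $a$ in the factor $(i,s)$ and identities in all other factors, including $(s,j)$. On the right, the factor $(s,j)$ lies in the radical. Therefore $c_r=0$.

As $s$ was arbitrary, only the identity recollement survives, and $z$ is a scalar on every $\langle U_I\rangle$. Two of these scalars agree whenever there is a non-zero morphism between the objects. We can change one entry at a time along non-zero morphisms of $\mathcal C_x$. When $x=0$ we can also delete an entry $\mathbf 1$. Thus all the scalars agree, and $z$ is $0$ or $1$. ∎

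We can now state the classification.

**Theorem 5.3.** *Let $\mathcal C$ be a hom-finite pseudo-abelian category with unit, and let $t\in k$.*

1. *The map $\lambda\mapsto L_\lambda$ is a bijection from $\Lambda(\mathcal C)$ to the isomorphism classes of indecomposable objects of $\mathcal S_t(\mathcal C)$.*
2. *The objects $L_\lambda$ and $L_\mu$ lie in the same block if and only if the following hold:*
   - *(a) $\lambda(U)=\mu(U)$ for every $U\ne\mathbf 1$ in a trivial block of $\mathcal C$;*
   - *(b) $\sum_{U\in\operatorname{Indec}(\mathcal C_x)}|\lambda(U)|=\sum_{U\in\operatorname{Indec}(\mathcal C_x)}|\mu(U)|$ for every non-trivial block $\mathcal C_x$ with $x\ne0$;*
   - *(c) if $\mathcal C_0$ is trivial, the sequence $(t-|\lambda|,\ \lambda(\mathbf 1)_1-1,\ \lambda(\mathbf 1)_2-2,\dots)$ is a permutation of the corresponding sequence for $\mu$.*
3. *If $\mathcal C$ is a tensor category, the blocks of $\mathcal S_t^{ab}(\mathcal C)$ correspond bijectively to those of $\mathcal S_t(\mathcal C)$. The simple objects $S_\lambda$ and $S_\mu$ lie in the same block if and only if (a)–(c) hold.*

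*Proof.* (1) Combine Lemma 5.1 with Theorem 2.2(3).

(2) Use the decomposition in Theorem 2.2(2), which is compatible with $\sigma$. The object $L_\lambda$ lies in the summand with $n_x=\sum_{U\in\operatorname{Indec}(\mathcal C_x)}|\lambda(U)|$. External products of indecomposable objects are indecomposable, and their morphism spaces are tensor products. So the blocks of each summand are the products of the blocks of its factors.

A non-trivial $\mathcal C_x$ gives a factor with one block, by Lemma 5.2. A trivial $\mathcal C_x$ with $x\ne0$ gives the semisimple factor $\operatorname{Rep}(\mathfrak S_{n_x})$. A trivial $\mathcal C_0$ gives $\mathcal D_{t-\sum n_x}$, whose blocks are described in Theorem 2.2(1). Together these yield (a)–(c).

(3) The blocks $\mathcal E_b$ of $\mathcal S_t(\mathcal C)$ decompose $\mathsf K$ and its thick subcategory $\mathsf N$. They therefore decompose $\overline{\mathsf K}$ and its heart, say $\mathcal A=\bigoplus_b\mathcal A_b$ with $\mathcal E_b\subset\mathcal A_b$.

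In any further decomposition of $\mathcal A_b$, the block $\mathcal E_b$ lies in one summand. By (4.2), every object of $\mathcal A_b$ is a subquotient of an object of $\mathcal E_b$, so it lies in that summand too. Thus $\mathcal A_b$ is a block. Finally, $S_\lambda$ lies in the block of $L_\lambda$ by Corollary 2.4(2). ∎

If $\mathcal C$ is a non-semisimple tensor category, then $\mathcal C_0$ is non-trivial and condition (c) is empty. In that case the partition into blocks does not depend on $t$. The special behaviour of the blocks at $t\in\mathbb N$ occurs, among tensor categories, only for the semisimple ones.

## References

- [AN] S. Al-Nofayan, *Simple objects in the heart of a t-structure*, J. Pure Appl. Algebra 213 (2009).
- [BEH] D. Barter, I. Entova-Aizenbud, T. Heidersdorf, *Deligne categories and representations of the infinite symmetric group*, arXiv:1706.03645.
- [CT] J. Chuang, K. M. Tan, *Representations of wreath products of algebras*, Math. Proc. Cambridge Philos. Soc. 135 (2003).
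- [CO1] J. Comes, V. Ostrik, *On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$*, Adv. Math. 226 (2011).
- [CO2] J. Comes, V. Ostrik, *On Deligne's category $\underline{\mathrm{Rep}}^{ab}(S_d)$*, Algebra Number Theory 8 (2014).
- [CEOP] K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, *Monoidal abelian envelopes with a quotient property*, arXiv:2103.00094.
- [De] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.
- [Et] P. Etingof, *Representation theory in complex rank, I*, arXiv:1401.6321.
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor categories*, Amer. Math. Soc., 2015.
- [EO] P. Etingof, V. Ostrik, *On semisimplification of tensor categories*, arXiv:1801.04409.
- [FG] J. Flake, J. Gruber, *Monoidal Ringel duality and monoidal highest weight envelopes*, arXiv:2512.19558.
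- [FHH] J. Flake, T. Heidersdorf, D. Hull, *Abelian envelopes for interpolation categories of wreath products from monoidal adjunctions*, arXiv:2606.05789.
- [FLP] J. Flake, R. Laugwitz, S. Posur, *Monoidal adjunctions and abelian envelopes*, arXiv:2601.16092.
- [Ha] N. Harman, *Generators for the representation rings of certain wreath products*, arXiv:1410.1786.
- [Mo] M. Mori, *On representation categories of wreath products in non-integral rank*, Adv. Math. 231 (2012); arXiv:1105.5091.
- [Os] V. Ostrik, *Module categories over representations of $SL_q(2)$ in the non-semisimple case*, Geom. Funct. Anal. 17 (2008).
- [Ry] C. Ryba, *Stable Grothendieck rings of wreath product categories*, arXiv:1704.02226.
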